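\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ca}{\mathbf C}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Cartier normalized differentials and complete cycles of curves with restricted degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In odd characteristic $p$ we construct complete cycles in the moduli space $\Mb_g$ of stable curves which pass through an arbitrary smooth curve of $p$-rank zero, and whose degenerations are confined to a prescribed range of genera. In particular, if $h\geq 2$ and $g\geq(2h-1)(d+1)+2$, then every such curve lies on a complete cycle of dimension $d$ that misses the boundary divisors $\Delta_0,\Delta_1,\ldots,\Delta_h$.
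\end{abstract}

\section{Introduction}

The Weierstrass flag of Arbarello \cite{arb} was designed to measure how large a complete family of smooth curves can be. By a theorem of Diaz \cite{diaz}, extended to all characteristics by Looijenga \cite{lo}, {\it a complete subvariety of $\M_g$ has dimension at most $g-2$}. The stronger statement conjectured by Arbarello was proved by Krichever \cite{kr} by means of real normalized differentials. It is not known whether Diaz' bound is attained for any $g\geq4$. The known examples of dimension greater than one come from the covering construction of Kodaira \cite{kod,zaal}, and their dimension grows like $\log g$. In odd characteristic Choi \cite{choi} reaches dimension $d$ for $g\geq 3\cdot2^{d-1}$.

A complete cycle in $\M_g$ is a closed subvariety of $\Mb_g$ that misses all the boundary divisors $\Delta_0,\ldots,\Delta_{[g/2]}$. In characteristic $p$ the first of them is easy to avoid: the locus $V_g\subset\Mb_g$ of curves of $p$-rank zero has dimension $2g-3$ and is disjoint from $\Delta_0$. Faber and van der Geer \cite{fg} proposed to remove the other divisors by asking that a Prym variety have $p$-rank zero as well. They showed, using an argument of Oort, that already for $g=3,4,5$ and $p\geq5$ this locus has non-complete components, because of tails of genus one and two. General hyperplane sections of the Torelli image of $V_g$ get rid of $\Delta_1$ only in dimension one. Families of cyclic covers of the line of large prime degree have no small tails, but they exist only in special genera and consist of curves with automorphisms.

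In this paper we show that small tails can be avoided by cycles of dimension linear in $g$ which sweep out all of $V_g\cap\M_g$. More precisely, let $p$ be odd and let $d,l$ be integers with $1\leq d<l<(1-2/p)(g-1)$. Then {\it every smooth curve of genus $g$ and $p$-rank zero lies on a complete cycle $X\subset\Mb_g$ of dimension $d$ which meets $\Delta_i$, $0\leq i\leq g/2$, only if}
\begin{equation}\label{window}
1\leq\frac{l\,(2i-1)}{g-1}<2d+1 .
\end{equation}
For fixed $h\geq2$ this gives cycles of dimension about $g/(2h-1)$ that miss $\Delta_0,\ldots,\Delta_h$. By \cite{ap} the initial curve can be taken to have a simple Jacobian, and then $X$ is not a family of Kodaira's type.

The result falls short of a solution of the original problem. The range (\ref{window}) can be moved, but we have not been able to make it empty. Thus we obtain no new complete subvariety of $\M_g$ itself, and the sharpness of Diaz' bound remains open.

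The cycles are zero loci of sections of a bundle of differentials of fractional weight. The sections come from pluricanonical forms on the universal curve, by applying a high power of the Cartier operator \cite{car}. Such forms are supplied by Keel's theorem \cite{keel}, which was first applied to complete families by Zaal and was used again in \cite{choi}. Conditions of the same kind define the moduli of Tango structures \cite{wak} and of twisted exact forms \cite{hip}.

Section 2 prepares the pluricanonical forms. Keel's theorem does not say that they separate the points of a component of a singular curve, and this is what a transversality argument needs. We gain this property by using differentials of the third kind that are fixed by the Cartier operator. In Section 3 we define the zero loci, and find the equations that their limits satisfy on each component of a stable curve. The main theorem and its corollaries are proved in Section 4.

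\section{Linear systems defined by Cartier normalized differentials}

The ground field $k$ is algebraically closed of characteristic $p>2$, and $g\geq3$. A {\it complete cycle} is an irreducible closed subvariety of the coarse space of $\Mb_g$. Relative dualizing sheaves are denoted by $\omega$.

A stable curve $C$ has $p$-rank zero if Frobenius is nilpotent on $H^1(C,\OO_C)$. Then the dual graph of $C$ is a tree, and its components are smooth curves of $p$-rank zero. We use two published results.

\begin{enumerate}
\item[(A)] (\cite[Theorem 2.3, Proposition 2.7]{fg}) For $h\geq2$ the locus $V_h\subset\Mb_h$ is closed and has pure dimension $2h-3$, and each of its components contains smooth curves.
\item[(B)] (\cite[Theorem 0.4]{keel}) On the universal curve $\Mb_{g,1}$ the sheaf $\omega$ is semi-ample, and its exceptional locus is contained in the boundary.
\end{enumerate}

By (A), the curves of $p$-rank zero in $\M_{h,r}$ form a locus of dimension $2h-3+r$. This is also true for $h=0$, and for $h=1$, because there are finitely many supersingular elliptic curves. By (B), a sufficiently divisible power of $\omega$ defines a morphism of the coarse space of $\Mb_{g,1}$ with connected fibers, and the fiber through a point of $\M_{g,1}$ is this point alone.

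\begin{dfn}
A {\it full family} is a family $f:\C\to B$ of stable curves of genus $g$ over a normal projective variety $B$, such that $B\to\Mb_g$ is finite and its image is an irreducible component of $V_g$.
\end{dfn}

Each component of $V_g$ carries a full family, since the stack $\Mb_g$ has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{lmb}. By a {\it base change} we always mean a finite surjective base change to a normal variety. It takes full families to full families.

\begin{lem}\label{normalized}
Let $x,x'$ be sections of a full family which do not pass through nodes. After a base change there exists $\eta_{x,x'}\in H^0(\C,\omega(x+x'))$ having residues $1$ and $-1$ at $x(b)$ and $x'(b)$ for every $b$ with $x(b)\neq x'(b)$.
\end{lem}

\begin{proof}
We may assume $x\neq x'$. The sheaves $\mathcal E=f_*\omega(x+x')$ and $\mathcal H=R^1f_*\OO(-x-x')$ are dual vector bundles of rank $g+1$, and their formation commutes with restriction to fibers. Frobenius gives a $p$-linear endomorphism $F$ of $\mathcal H$. Let $\mathcal G$ be the subscheme of the total space of $\mathcal E$ defined by
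\begin{equation}\label{fixed}
\langle\eta,Fv\rangle=\langle\eta,v\rangle^p,\qquad v\in\mathcal H .
\end{equation}
In a local frame these equations read $\eta_i^p=\sum_jc_{ij}\eta_j$. Hence $\mathcal G$ is finite and flat over $B$.

Suppose $x(b)\neq x'(b)$. The kernel of $\mathcal H_b\to H^1(C_b,\OO)$ is spanned by an $F$-invariant vector $v_0$ with $\langle\eta,v_0\rangle={\rm Res}_{x(b)}\eta$. On the quotient $F$ is nilpotent. So $\mathcal H_b$ is the direct sum of $kv_0$ and a subspace on which $F$ is nilpotent. The solutions of (\ref{fixed}) are the linear forms that vanish on the second summand and take a value in $\mathbb F_p$ on $v_0$.

Thus over the open set $\{x\neq x'\}$ the part of $\mathcal G$ where the residue equals $1$ is finite and bijective over the base. The normalization of its closure is the required base change, and $\eta_{x,x'}$ is the tautological section.
\end{proof}

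\begin{rem}
Equation (\ref{fixed}) says that $\eta$ is fixed by the Cartier operator. On a curve of $p$-rank zero this condition selects a unique differential with the given residues, as reality of the periods does over $\mathbb C$ in \cite{kr}. Unlike the real normalization, it is algebraic in the moduli.
\end{rem}

\begin{theo}\label{system}
Each component of $V_g$ carries a full family with a base point free linear system $\Lambda\subset H^0(\C,\omega^n)$, $n>0$, whose morphism $\Phi:\C\to\PP$ has the following properties:

$(i)$ the nodes of all the fibers are mapped to a finite set;

$(ii)$ the image of a smooth fiber does not meet the image of any singular fiber;

$(iii)$ every irreducible component of every fiber is mapped birationally onto its image.
\end{theo}

\begin{proof}
Property $(i)$ holds for any base point free system. Indeed, the locus of nodes is projective, and the residue trivializes $\omega^2$ along it.

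Pulling back the system given by (B), we get a base point free system $\Lambda_0\subset H^0(\C,\omega^{n_0})$ with property $(ii)$. After replacing $\Lambda_0$ by a power, we may assume that vanishing on any given fiber imposes more than $\dim B$ conditions on it. Then a general member of $\Lambda_0$ vanishes at no node and on no smooth fiber. Since every component of a singular fiber contains a node, it vanishes on no component of a fiber. Its zero divisor is therefore finite and flat over $B$. After a base change the support of this divisor is a union of sections that avoid the nodes.

Choose general members $\tau_1,\tau_2,\ldots$ of $\Lambda_0$, finite in number and without a common zero. After a base change their zeros are sections $x_1,x_2,\ldots$, and all the differentials $\eta_{x_i,x_j}$ exist. Let $\Sigma\subset\C$ consist of the nodes, the sections $x_i$, and the isolated zeros of the restrictions of the $\eta_{x_i,x_j}$ to the fibers. This is a constructible set with finite fibers $\Sigma_b$. So $\dim\Sigma\leq\dim B$, and $|\Sigma_b|\leq w$ for some constant $w$.

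Next choose $w\dim B+1$ general members $\sigma_\alpha$ of $\Lambda_0$. At most $\dim B$ of them vanish at any point of $\Sigma$. Hence for each $b$ at least one $\sigma_\alpha$ has no zero on $\Sigma_b$. We make one more base change, so that the zeros of the $\sigma_\alpha$ are sections too, and Lemma \ref{normalized} holds for all pairs of the sections obtained.

Let $\Lambda_1\subset H^0(\C,\omega^{2n_0+1})$ be spanned by the products $\sigma\sigma'\eta_{z,z'}$. Here $\sigma,\sigma'$ run over the chosen members of $\Lambda_0$, and $z,z'$ over sections along which $\sigma,\sigma'$ respectively vanish. Put
$$
n=n_0(2n_0+1),\qquad \Lambda=\Lambda_0^{\,2n_0+1}+\Lambda_1^{\,n_0},
$$
where a power denotes the span of the products. The morphism defined by $\Lambda_0$ factors through $\Phi$, so $(ii)$ holds.

Let $T$ be a component of a fiber $C_b$, and let $\varphi:T\to T'$ be the induced map to the normalization of $\Phi(T)$. The field $k(T')$ contains the ratios of members of $\Lambda_0$, and those of members of $\Lambda_1$. So it contains the ratio of any two of our differentials that are nonzero on $T$.

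Each $\tau_i$ has a zero on $T$, and they have no common zero. Hence there are two distinct points $x_i(b),x_j(b)$ on $T$. The differential $\eta'=\eta_{x_i,x_j}|_T$ is nonzero, and has neither zeros nor poles outside $\Sigma_b$. Take $\sigma_\alpha$ without zeros on $\Sigma_b$, and let $z(b)\in T$ be one of its zeros. Outside $\Sigma_b$ the function $\eta_{z,x_i}/\eta'\in k(T')$ has only one pole on $T$, namely a simple pole at $z(b)$. The fiber of $\varphi$ through $z(b)$ consists of zeros of $\sigma_\alpha$, so it does not meet $\Sigma_b$. Therefore this fiber is the reduced point $z(b)$, and $\deg\varphi=1$.
\end{proof}

From now on a full family and a system $\Lambda$ as in Theorem \ref{system} are fixed. Let $T$ be a component of genus $h$ of a singular fiber, and let $y_1,\ldots,y_r$ be the nodes lying on it. Write $\omega_{\log}=\omega_T(y_1+\cdots+y_r)$, and let $\rho:\Lambda\to H^0(T,\omega_{\log}^n)$ be the restriction map. We call $(T,y_1,\ldots,y_r,\rho)$ a {\it piece of type $(h,r)$}. The next lemma says that $\rho$ does not depend on the moduli of the other components.

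\begin{lem}\label{pieces}
The pieces of type $(h,r)$ are parametrized by a constructible set of dimension at most $2h-3+r$.
\end{lem}

\begin{proof}
Let $U\to\M_{h,r}$ be an \'etale surjection from a scheme of finite type. Consider the vector bundle over $U$ with fibers ${\rm Hom}(\Lambda,H^0(T,\omega_{\log}^n))$. By Chevalley's theorem the pieces form a constructible subset of it. This subset lies over the $p$-rank zero locus of $U$. So it suffices to show that finitely many maps $\rho$ occur for a fixed pointed curve $(T,y_1,\ldots,y_r)$.

There are finitely many choices for the genera $g_1,\ldots,g_r$ of the subcurves attached at $y_1,\ldots,y_r$. For each choice, gluing to $T$ defines a finite morphism $\prod\Mb_{g_\alpha,1}\to\Mb_g$ \cite{knu}. Its fiber product $B'$ with $B$ is a projective scheme, and there is a natural map $T\times B'\to\C$. Thus $\rho$ is a morphism from $B'$ to a fixed vector space, and so it takes finitely many values.
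\end{proof}

Fix a smooth fiber $C_0$. Let $I_t$ be the space of forms of degree $t$ on $\PP$ that vanish on $\Phi(C_0)$. We regard such forms as sections of $\omega^{nt}$.

\begin{lem}\label{conductor}
There are positive constants $t_0,\beta$ with the following property. On every piece $T$ there is an effective divisor $R$ of degree at most $\beta$ such that, for all $t\geq t_0$, the restriction of $I_t$ to $T$ contains $H^0(T,\omega_{\log}^{nt}(-R))$.
\end{lem}

\begin{proof}
By $(iii)$, a general linear projection maps $T$ birationally onto a plane curve $\overline T$ of degree $\delta\leq n(2g-2)$. Its conductor $R_1$ has degree at most $\delta^2$. A section of $\omega_{\log}^{nt}(-R_1)$ descends to a section of $\OO_{\overline T}(t)$. The latter comes from a form of degree $t$, because $H^1(\PP^2,\OO(t-\delta))=0$.

Choose $t_0$ so that $\Phi(C_0)$ is cut out by forms of degree $t_0$. By $(ii)$, one of them is not identically zero on $T$. Let $R_2$ be its divisor on $T$, of degree $t_0\delta$. Then $R=R_1+R_2$ has the required property.
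\end{proof}

\section{Twisted Cartier operators and their limits}

Let $q=p^e$, and let $L$ be a line bundle on a smooth curve. The $e$-th power of the Cartier operator gives a $q^{-1}$-linear map $\Ca_L:\omega\otimes L^q\to\omega\otimes L$. In terms of a local coordinate $z$ and a local generator $\ell$ of $L$,
$$
\Ca_L\Big(\sum_ic_iz^i\,\frac{dz}z\otimes\ell^{\,q}\Big)=\sum_ic_{qi}^{1/q}z^i\,\frac{dz}z\otimes\ell .
$$
We need two standard descriptions of this map in a smooth family of curves $f$ over a base $S$. First, its $q$-th power is the $\OO_S$-linear differential operator
\begin{equation}\label{hasse}
\phi\,dz\otimes\ell^{\,q}\longmapsto\big(\partial_z^{[q-1]}\phi\big)\,(dz\otimes\ell)^q,
\end{equation}
where $\partial_z^{[q-1]}$ is the divided derivative. Second, if $f$ is proper and $\deg L>0$, then $\Ca_L$ is induced by a homomorphism of vector bundles
\begin{equation}\label{bundle}
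f_*(\omega\otimes L^q)\longrightarrow (F_S^e)^*f_*(\omega\otimes L).
\end{equation}

On global sections $\Ca_L$ need not be surjective. The following criterion is the argument of Tango \cite{tango}, written for fractional divisors.

\begin{lem}\label{tango}
Let $T$ be a smooth projective curve of genus $h$, and let $D$ be a $\mathbb Q$-divisor with $qD$ integral. Put $D_u=\lceil p^uD\rceil$, and let $\nu_u$ be the number of points whose coefficient in $D_u$ is not divisible by $p$. If
\begin{equation}\label{tineq}
\deg D_u>2h-2+\nu_u,\qquad u=1,\ldots,e,
\end{equation}
then the $e$-th power of the Cartier operator maps $H^0(\omega_T(D_e))$ onto $H^0(\omega_T(D_0))$.
\end{lem}

\begin{proof}
We have $\lceil D_u/p\rceil=D_{u-1}$. By Serre duality it is enough to show that Frobenius $H^1(\OO(-D_{u-1}))\to H^1(\OO(-D_u))$ is injective for each $u$.

Let $\xi_{\alpha\alpha'}$ be a cocycle in the kernel. Then $\xi_{\alpha\alpha'}^p=\phi_\alpha-\phi_{\alpha'}$ for local sections $\phi_\alpha$ of $\OO(-D_u)$. The forms $d\phi_\alpha$ glue to a rational differential. Its order at a point is at least the coefficient of $D_u$ minus one, and at least that coefficient if the latter is divisible by $p$. By (\ref{tineq}) the differential is zero. So each $\phi_\alpha$ is the $p$-th power of a section of $\OO(-D_{u-1})$, and $\xi$ is a coboundary.
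\end{proof}

We now fix the numerical data. Let $m$ be an integer such that $a_0=m/(2g-2)>1/p$. Choose $\varepsilon>0$ so small that
$$
p\,(a_0-2\varepsilon)>1,\qquad 2\varepsilon(2g-2)<\frac1{2p},
$$
and the interval $[a_0-2\varepsilon,a_0)$ contains no fraction with denominator at most $2g-2$. For each large $q=p^e$ choose an integer $t$ such that, with $N=nt-1$,
$$
a:=N/q\in[a_0-2\varepsilon,\,a_0-\varepsilon].
$$
Put $j=qm-N(2g-2)$. Then
\begin{equation}\label{small}
0<j<\frac q{2p},\qquad \gamma\leq\{ia\}\leq1-\gamma\quad(1\leq i\leq2g-2),
\end{equation}
where braces denote the fractional part and $\gamma>0$ does not depend on $q$.

Let $\C^\circ\subset\C$ be the union of the smooth fibers. It is irreducible of dimension $2g-2$. For a point $x$ of a smooth fiber $C$ consider the line bundles $L$ on $C$ with
\begin{equation}\label{root}
L^q\cong\omega_C^N(jx).
\end{equation}
They have degree $m$. A form $s\in I_t$ restricts to a section of $\omega_C^{N+1}\subset\omega_C\otimes L^q$.

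\begin{dfn}
The locus $Z_s\subset\C^\circ$ consists of the points $x$ such that $\Ca_L(s|_C)=0$ for a line bundle $L$ satisfying (\ref{root}).
\end{dfn}

The isomorphism (\ref{root}) is unique up to a scalar, so the condition does not depend on its choice. The locus $Z_s$ contains $C_0$, on which $s$ vanishes.

\begin{lem}\label{dimZ}
The locus $Z_s$ is closed in $\C^\circ$, and each of its components has dimension at least $g-1-m$.
\end{lem}

\begin{proof}
The pairs $(x,L)$ form a scheme $\widetilde\C$ that is finite and flat over $\C^\circ$, since it is a pullback of the $q$-th power map ${\rm Pic}^m\to{\rm Pic}^{qm}$. As our curves are pointed, $L$ and the isomorphism (\ref{root}) exist in families locally on $\widetilde\C$. By (\ref{bundle}), the condition $\Ca_L(s)=0$ is locally given by $h^0(\omega\otimes L)=g-1+m$ equations. The locus $Z_s$ is the image of their zero set under a finite map.
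\end{proof}

Our next task is to describe the limit points of $Z_s$. Let $x$ be a smooth point of a singular fiber $C$. Each node $y$ divides $C$ into two sides. Let $i(y)$ be the genus of the side that does not contain $x$. For a component $T$ through $y$ put
\begin{equation}\label{theta}
\theta(T,y)=
\begin{cases}
\{a(2i(y)-1)\}&\text{if $T$ is on the side of $x$,}\\
1-\{a(2i(y)-1)\}&\text{otherwise.}
\end{cases}
\end{equation}
Thus the two numbers attached to a node add up to $1$. Put $\chi_T=1$ if $x\in T$, and $\chi_T=0$ otherwise. On a component $T$ of type $(h,r)$ we consider line bundles $L_T$ with
\begin{equation}\label{rootT}
L_T^q\cong\omega_{\log}^N\Big(\chi_T\,jx+\sum_{y\in T}q\,\theta(T,y)\,y\Big).
\end{equation}
Their degree is
\begin{equation}\label{mT}
m_T=a(2h-2+r)+\chi_T\,\frac jq+\sum_{y\in T}\theta(T,y)>0 .
\end{equation}
Each $q\theta(T,y)$ is a positive integer, so $\omega_{\log}^{N+1}\subset\omega_T\otimes L_T^q$. Hence $\Ca_{L_T}(s|_T)$ is defined.

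\begin{lem}\label{limit}
Suppose that a smooth point $x$ of a singular fiber $C$ lies in the closure of $Z_s$. Then on each component $T$ of $C$ there is a line bundle $L_T$ satisfying (\ref{rootT}) with $\Ca_{L_T}(s|_T)=0$.
\end{lem}

\begin{proof}
Choose a complete discrete valuation ring with residue field $k$, and a map from its spectrum to $\C$, such that the closed point goes to $x$ and the generic point lifts to the zero set in $\widetilde\C$. Let $\mathcal X$ be the minimal regular model of the induced family. Its special fiber is obtained from $C$ by inserting chains of rational curves at the nodes, and $\omega$ is pulled back from the stable model. Denote again by $x$ the section of $\mathcal X$.

Extend $L$ from the generic fiber to $\mathcal X$. Then
$$
L^q\cong\omega^N\Big(jx+\sum_Pn_PP\Big),
$$
where $P$ runs over the components of the special fiber. The special fiber is a reduced principal divisor, so we may assume $n_T=0$.

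Let $y$ be a node on $T$, and let $P_y$ be the component meeting $T$ at $y$. Let $A$ be the whole subcurve attached to $T$ at $y$. Since the dual graph is a tree, $A\cdot T=1$, $A\cdot P_y=-1$, and $A\cdot P=0$ for all other components $P$. Taking degrees on $A$ we get
$$
n_{P_y}\equiv\deg_A\omega^N(jx)\pmod q .
$$
The right side equals $N(2i(y)-1)$ if $x\notin A$, and $qm-N(2i(y)-1)$ if $x\in A$. In both cases it is congruent to $q\theta(T,y)$. Therefore a twist of $L|_T$ by a divisor supported at the nodes satisfies (\ref{rootT}). We take it as $L_T$.

Remove from $\mathcal X$ all components of the special fiber except $T$. What remains is a smooth family on which $L^q\cong\omega^N(jx)$. The operator (\ref{hasse}) takes $s$ to a regular section on this family which is zero on the generic fiber. So it is zero on the special fiber as well.
\end{proof}

\begin{lem}\label{rank}
If $q$ is large enough, then for all $C,x,T$ as above and all $L_T$ satisfying (\ref{rootT}) the map
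$$
I_t\longrightarrow H^0(T,\omega_T\otimes L_T),\qquad s\longmapsto\Ca_{L_T}(s|_T),
$$
is surjective. Its kernel is thus a linear subspace of codimension $h-1+m_T$.
\end{lem}

\begin{proof}
Let $R$ be the divisor given by Lemma \ref{conductor}. Write $L_T=\OO(D_0)$ and put
$$
G=\chi_T\,jx+\sum_{y\in T}\big(q\theta(T,y)-1\big)y+R,\qquad D=D_0-G/q .
$$
Then $\omega_T(qD)=\omega_{\log}^{N+1}(-R)$, and all sections of this sheaf are restrictions of elements of $I_t$. We apply Lemma \ref{tango} to $D$. In what follows, the meaning of ``$q$ is large'' depends only on the constants fixed before the choice of $q$.

By (\ref{small}), for large $q$ the coefficients of $G$ lie in $[0,q)$ at the nodes and in $[0,q/p)$ at all other points. Hence $\lceil D\rceil=D_0$ and $\nu_1\leq r$. Put $\kappa=2h-2+r$, so that $\kappa\geq1$. We have $\deg D\geq a\kappa-\beta/q$. Since $pa\geq p(a_0-2\varepsilon)>1$, for large $q$ we get $p\deg D>\kappa$. Therefore
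$$
\deg D_u>p^{u-1}\kappa,\qquad u\geq1 .
$$
For $u=1$ this gives (\ref{tineq}).

Let $u\geq2$. If $p^u\beta<q$, then only the nodes and $x$ can contribute to $\nu_u$. So $2h-2+\nu_u\leq\kappa+1\leq p^{u-1}\kappa$. If $p^u\beta\geq q$, then $p^{u-1}\geq\beta+2$ for large $q$, and $2h-2+\nu_u\leq\kappa+1+\beta\leq p^{u-1}\kappa$. Thus (\ref{tineq}) holds for all $u$.

The last assertion follows from the Riemann--Roch theorem, because $m_T>0$.
\end{proof}

\section{Proof of the main theorem}

It may help to see the count first for a curve with one node. Let $T$ be its component that does not contain $x$, and let $i$ be the genus of $T$. By Lemma \ref{pieces}, the piece $T$ has at most $2i-2$ moduli. By Lemmas \ref{limit} and \ref{rank}, a limit point of $Z_s$ imposes $i-1+\lceil a(2i-1)\rceil$ conditions on these moduli alone. The expected number of remaining parameters is
\begin{equation}\label{E}
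E(i)=i-1-\lceil a(2i-1)\rceil .
\end{equation}
For $a$ close to $1/2$ and $i$ small this number is negative, and the tail cannot occur. If $E(i)\geq d$, then the tail takes more than the $d-1$ parameters available on the boundary of a $d$-dimensional cycle, and the equations on the other component are overdetermined. The proof below makes this count for an arbitrary tree.

\begin{theo}\label{main}
Let the characteristic $p$ be odd, and let $d,l$ be integers with
$$
1\leq d<l<\Big(1-\frac2p\Big)(g-1).
$$
Then every smooth curve $C_0$ of genus $g$ and $p$-rank zero lies on a complete cycle $X\subset V_g$ of dimension $d$ which meets $\Delta_i$, $0\leq i\leq g/2$, only if
$$
1\leq\frac{l\,(2i-1)}{g-1}<2d+1 .
$$
Moreover, every curve in $X$ has at most $d$ nodes.
\end{theo}

\begin{proof}
Apply Theorem \ref{system} to a component of $V_g$ through $C_0$, and identify $C_0$ with a fiber. Put
$$
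m=g-1-l,\qquad c=l-d\geq1 .
$$
The upper bound on $l$ means that $a_0=m/(2g-2)>1/p$, so Section 3 applies. Fix $q$ so large that Lemma \ref{rank} holds and $t>\dim B$. Choose a point $x_0\in C_0$, and let $J_t$ be the space of forms of degree $t$ vanishing at $\Phi(x_0)$. Take a general element
$$
(s,\sigma_1,\ldots,\sigma_c)\in I_t\times J_t^{\,c}.
$$
Let $Y\subset\C$ be the closure of an irreducible component through $x_0$ of the set
$$
Z_s\cap\{\sigma_1=\cdots=\sigma_c=0\}.
$$
By Lemma \ref{dimZ}, $\dim Y\geq g-1-m-c=d$.

By Theorem \ref{system} $(i)$ and $(ii)$, the form $\sigma_1$ vanishes at no node. Vanishing on a given smooth fiber imposes at least $t$ conditions on $J_t$, so $\sigma_1$ vanishes on no smooth fiber. Hence $Y$ consists of smooth points of fibers and is finite over $B$. Its image in $\Mb_g$ is a complete cycle of dimension at least $d$ through $C_0$. Let $X$ be an irreducible closed subvariety of this image which has dimension $d$ and contains $C_0$. Since $X\subset V_g$, it misses $\Delta_0$.

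Let $x\in Y$ lie on a singular fiber $C$. For a component $T$ of $C$ of type $(h,r)$ put
\begin{align*}
e_T&=(2h-3+r+\chi_T)-(h-1+m_T+c\chi_T)\\
&=h-2+r-m_T-(c-1)\chi_T .
\end{align*}
We claim that
\begin{equation}\label{key}
e_T\geq0 .
\end{equation}

The number $e_T$ is determined by $h$, $r$, $\chi_T$ and the numbers $\theta(T,y)$. There are finitely many possibilities for these data. Fix one with $e_T<0$. Consider the collections formed by a piece of type $(h,r)$, a point $x$ on it if $\chi_T=1$, and a line bundle $L_T$ satisfying (\ref{rootT}). By Lemma \ref{pieces} they depend on at most $2h-3+r+\chi_T$ parameters.

The restrictions of $s$ and of the $\sigma_\alpha$ to $T$ are determined by the piece. So the conditions
$$
\Ca_{L_T}(s|_T)=0,\qquad\text{and}\quad\sigma_1(x)=\cdots=\sigma_c(x)=0\ \text{ if }\chi_T=1,
$$
define a constructible incidence relation between such collections and elements of $I_t\times J_t^{\,c}$. For a fixed collection they define a linear subspace of codimension $h-1+m_T+c\chi_T$. This follows from Lemma \ref{rank} and from $\Phi(x)\neq\Phi(x_0)$. As $e_T<0$, the union of these subspaces is not dense, and it does not contain our general element. By Lemma \ref{limit}, these data do not occur at a point of $Y$. This proves (\ref{key}).

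We now add the inequalities (\ref{key}). Let $C$ have $\nu$ nodes, and hence $\nu+1$ components. The sum of $h-2+r$ over all components is $g-2$. By (\ref{theta}) and (\ref{mT}), the sum of the $m_T$ is $m+\nu$. Therefore
\begin{equation}\label{total}
\sum_{T\subset C}e_T=g-2-m-\nu-(c-1)=d-\nu .
\end{equation}
In particular $\nu\leq d$.

Let $y$ be a node, and let $A$ be its side not containing $x$. Let $A$ have genus $i$ and $v$ components, so that $1\leq v\leq\nu$. The sum of $h-2+r$ over the components of $A$ is $i-1$. The sum of the $m_T$ over them is
$$
a(2i-1)+(v-1)+1-\{a(2i-1)\}=\lceil a(2i-1)\rceil+v-1 .
$$
In the notation (\ref{E}), we get from (\ref{key}) and (\ref{total})
$$
0\leq\sum_{T\subset A}e_T=E(i)-(v-1)\leq d-\nu .
$$
It follows that $0\leq E(i)\leq d-1$.

By the choice of $\varepsilon$ we have $\lceil a(2i-1)\rceil=\lceil a_0(2i-1)\rceil$. Put $w_i=l(2i-1)/(g-1)$. Since $a_0=\frac12-\frac l{2g-2}$, we obtain $E(i)=\lfloor(w_i-1)/2\rfloor$. Hence $1\leq w_i<2d+1$.

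If $i\leq g/2$, this is the required inequality. If $i>g/2$, then the node corresponds to $\Delta_{g-i}$. In that case $w_{g-i}<w_i<2d+1$, and $w_{g-i}=2l-w_i>2l-2d-1\geq1$.
\end{proof}

\begin{cor}
Let $p$ be odd, $h\geq2$, $d\geq1$ and $g\geq(2h-1)(d+1)+2$. Then every smooth curve of genus $g$ and $p$-rank zero lies on a complete cycle of dimension $d$ disjoint from $\Delta_0,\Delta_1,\ldots,\Delta_h$.
\end{cor}

\begin{proof}
Take $l=d+1$. Then $l<(g-1)/3\leq(1-2/p)(g-1)$, and $l(2i-1)<g-1$ for $i\leq h$.
\end{proof}

\begin{cor}
Let $p$ be odd, $d\geq1$ and $g\geq3(d+1)(2d+1)^u+2$, and choose any $u$ of the divisors $\Delta_1,\ldots,\Delta_{[g/2]}$. Then every smooth curve of genus $g$ and $p$-rank zero lies on a complete cycle of dimension $d$ disjoint from these divisors and from $\Delta_0$.
\end{cor}

\begin{proof}
Theorem \ref{main} applies to $l=(d+1)(2d+1)^\alpha$ for $\alpha=0,\ldots,u$. The corresponding $u+1$ ranges (\ref{window}) are pairwise disjoint. So one of them contains none of the chosen indices.
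\end{proof}

\begin{rem}
The function $E(i)$ increases by at most one when $i$ increases by one. So it cannot pass from negative values to values at least $d$ without taking the values in between. This is why the count above always leaves a range of possible degenerations. Removing that range would require an obstruction of a different kind.
\end{rem}

\end{document}
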